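\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{booktabs}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{Pr}}
\newcommand{\Bin}{\mathsf{Bin}}
\newcommand{\Rs}{R^{\mathrm{s}}}
\newcommand{\Rd}{R^{\mathrm{d}}}
\newcommand{\Rm}{R^{\mathrm{m}}}
\newcommand{\Rx}{R^{\mathrm{x}}}
\newcommand{\tR}{\tilde{R}}

\title{A Short Proof of the Tight Revenue Gaps\\between Static and Dynamic Posted Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A seller has $k$ identical goods and meets $n$ unit-demand buyers with independent and identically distributed valuations. D\"utting, Fischer, and Klimm determined the largest factor by which dynamic prices can outperform a single static price. It is $2-k/n$ for general distributions and $k/\E[\min\{X,k\}]$, with $X\sim\Bin(n,k/n)$, for regular ones, and the upper bounds hold even against the ex-ante relaxation. We give a short and elementary proof of these upper and lower bounds for all $n$ and $k$. It is based on one quantity, the expected number of buyers who arrive before the goods run out. The bound of $2-k/n$ follows from one application of Markov's inequality, and tightness in the regular case from the sign of one derivative. The latter also closes a gap in the original argument and establishes a convexity property that was left open there.
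\end{abstract}

\section{Introduction}

From 1886 until the 1950s a serving of Coca-Cola cost five cents, a price that survived two world wars and the Great Depression~\citep{LevyYoung}. In 1999 the same company made headlines with a vending machine that could charge more on a hot day~\citep{Hays}. A machine that can read a thermometer can also count the bottles it has left and the hours until it is refilled, and its owner may wonder how much is lost by ignoring this information.

\citet{DFK} answered the question exactly for $k$ identical goods and $n$ buyers whose valuations are drawn independently from a common distribution. Their answer is simple, but their proof involves Bernstein polynomials, a lottery over prices with specially chosen weights, a long calculation, and a non-constructive maximin argument. Our aim in this article is a proof that is as simple as the answer.

\subsection{Our Contribution}

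Write $\Rs$ and $\Rd$ for the optimal revenue from a static price and from dynamic prices, $\Rm$ for the optimal revenue from an incentive-compatible mechanism, and $\Rx$ for the value of the ex-ante relaxation, in which supply constrains only the expected number of sales. These quantities satisfy $\Rs\leq\Rd\leq\Rm\leq\Rx$. It therefore suffices to bound $\Rx/\Rs$ from above and $\Rd/\Rs$ from below.

\subsubsection{Results}

We reprove the four theorems of \citet{DFK}, with the same numbering and in the same generality. Together they say that for all $1\leq k\leq n$,
\[
	\sup_F \frac{\Rd}{\Rs}=\sup_F \frac{\Rm}{\Rs}=\sup_F \frac{\Rx}{\Rs}=
	\begin{cases}
		\dfrac{k}{\E_{X\sim\Bin(n,k/n)}[\min\{X,k\}]} & \text{over regular distributions $F$,}\\[12pt]
		2-\dfrac{k}{n} & \text{over all distributions $F$.}
	\end{cases}
\]
Distributions may have atoms and unbounded support. We also recover the fact that the first expression increases in $n$ to $1/(1-\frac{k^k}{e^kk!})$. The only outside result we need is Myerson's payment formula, and it is used only for the standard inequality $\Rm\leq\Rx$. Figure~\ref{fig:comparison} compares the two proofs.

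\begin{figure}[t]
\centering
\small
\begin{tabular}{@{}p{3.5cm}p{6.6cm}p{4.6cm}@{}}
\toprule
& \textbf{\citet{DFK}} & \textbf{this article}\\
\midrule
regular, upper bound & shape preservation of Bernstein polynomials, mean value theorem & coupling\\[3pt]
regular, lower bound & maximin problem, Berge's theorem, connectedness of the set of minimizers & sign of one derivative\\[3pt]
general, upper bound & lottery over two prices, secant inequality via an explicit calculation and monotonicity of Bernstein polynomials in the degree & Markov's inequality\\[3pt]
general, lower bound & two-point distribution & the same distribution\\
\bottomrule
\end{tabular}
\caption{Main ingredients of the original proof and of the proof given here.}
\label{fig:comparison}
\end{figure}

\subsubsection{Techniques}

Consider a static price that each buyer accepts with probability $q$, and let $h(q)$ be the expected number of buyers who arrive while a good is still available. The revenue of the price is $h(q)$ times its revenue from a single buyer. Everything follows from three properties of $h$.

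First, $h$ is non-increasing, because more demand empties the shelf sooner. With Jensen's inequality this gives the upper bound for regular distributions.

Second, only the last $n-k$ buyers can find the shelf empty, and by Markov's inequality the shelf is emptied with probability at most $qh(q)/k$. This bounds $1/h$, and hence the revenue curve, by an \emph{affine} function of $q$. An affine bound survives ironing, so the upper bound for general distributions follows by summing over the buyers.

Third, for a suitable $a>0$ the function $(a+q)h(q)$ has its maximum at $q=k/n$. Indeed, its derivative changes sign only once, and we can choose where. A distribution with revenue curve close to $a+q$ is then a worst case among regular distributions.

The third property supplies a step that is missing from the original lower bound. There, Berge's theorem shows that a correspondence of minimizers is upper hemicontinuous, and it is inferred that its graph is connected. The inference is not valid in general: the minimizer of $-(q-r)^2$ over $q\in[0,1]$ jumps from $1$ to $0$ as $r$ passes $1/2$. Lemma~\ref{lem:peak} shows that no value of $q$ is skipped in the case at hand.

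\subsection{Related Work}

The closest work is that of \citet{DFK}, which contains the only proof we know of all four bounds for all $n$ and $k$. The theorems are theirs. So are, up to parameterization, the two families of worst-case distributions and the dynamic prices used on them. Our contribution lies in Lemmas~\ref{lem:peak} and~\ref{lem:markov} and in the shorter derivation they allow.

Comparing a fixed price to a relaxation with an expected supply constraint goes back to \citet{GvR}. In mechanism design the relaxation was developed by \citet{CHK}, \citet{CHMS}, \citet{Yan}, and \citet{Alaei}. Our upper bound for regular distributions follows the familiar outline of this literature, and we claim little novelty for it. \citet{MSZ} obtain a guarantee that is tight for all $n$ and $k$ without regularity, for price schedules that may switch once from a high to a low price.

For irregular distributions and a single good, a factor of $2$ follows from the prophet inequality~\citep[Chapter~4]{Hartline}. Distinguishing whether or not the goods sell out, as we do in Lemma~\ref{lem:markov}, is a standard device in proofs of such inequalities~\citep{SamuelCahn,HKS}. \citet{Schlom} uses concavification, which is akin to our majorization of the revenue curve, to obtain a tight ratio of $2-c$ for a seller with capacity $c$. He extends it to a bound for auctions that is tight in the large-market limit. \citet{ElmachtoubShi} prove a factor of $2$ for deterministic static prices and irregular distributions in a different model, where goods are reusable.

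Buyers with non-identical distributions require other methods, for which we refer to \citet{AHNPY}, \citet{JJLZ}, and \citet{JinLi}. The second of these articles also tabulates the known gaps for identical distributions and their sources.

\section{Preliminaries}

Fix integers $1\leq k\leq n$. There are $k$ identical goods, and buyers $1,\dots,n$ arrive in this order. Each wants one good and has a non-negative valuation, drawn independently from a distribution~$F$. We write $v$ for a generic draw from $F$. A buyer who is offered a good at price $p$ takes it if and only if her valuation is at least $p$.

For $q\in(0,1]$ let $P(q)=\max\{p\geq0:\P[v\geq p]\geq q\}$. The maximum exists because $\P[v\geq p]$ is left-continuous in $p$ and tends to $0$. The \emph{revenue curve} is given by $R(q)=qP(q)$ and $R(0)=0$. By definition,
\begin{equation}\label{eq:curve}
	pq\leq R(q)\qquad\text{whenever }\P[v\geq p]\geq q.
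\end{equation}
The \emph{ironed revenue curve} $\tR$ is the least concave function on $[0,1]$ with $\tR\geq R$. The distribution is \emph{regular} if $R$ is concave, in which case $\tR=R$.

A \emph{static price} is offered to all buyers while goods remain. \emph{Dynamic prices} may depend on the index of the buyer and the number of goods left. A \emph{mechanism} collects a non-negative bid from each buyer, allocates at most $k$ goods, and charges payments. We call it \emph{incentive compatible} if, for every buyer and every valuation in $[0,\infty)$, a truthful bid maximizes expected utility and makes it non-negative when the others bid truthfully. Let $\Rs$, $\Rd$, and $\Rm$ be the suprema of the expected revenue over these three classes. Each class is a special case of the next, so $\Rs\leq\Rd\leq\Rm$. To make ratios meaningful we assume that $0<\Rs<\infty$.

\section{An Ex-Ante Relaxation}

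The value of the \emph{ex-ante relaxation} is
\[
	\Rx=\sup\Biggl\{\sum_{i=1}^n\tR(q_i):q_1,\dots,q_n\in[0,1],\ \sum_{i=1}^n q_i\leq k\Biggr\}.
\]
It is well known to bound the revenue of every mechanism~\citep[e.g.,][]{Alaei}. We include the argument for completeness.

\begin{lemma}\label{lem:relaxation}
For every distribution, $\Rm\leq\Rx$.
\end{lemma}

\begin{proof}
Fix an incentive-compatible mechanism and a buyer $i$, and let $x(v)$ be the probability that she receives a good when her valuation is $v$. By the characterization of \citet{Myerson}, $x$ is non-decreasing and her expected payment at $v$ is at most $vx(v)-\int_0^v x(s)\,ds$. For $u\in(0,1)$ let $t_u=\inf\{s\geq0:x(s)\geq u\}$, and let $z_u=\P[x(v)\geq u]\leq\P[v\geq t_u]$. Writing $x(s)=\int_0^1\mathbf{1}[x(s)\geq u]\,du$ turns the bound on her payment into $\int_0^{x(v)}t_u\,du$. By~\eqref{eq:curve} and Jensen's inequality, and with the convention $\infty\cdot 0=0$, her expected payment is thus at most
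\[
	\int_0^1 t_uz_u\,du\leq\int_0^1\tR(z_u)\,du\leq\tR(q_i),
	\qquad\text{where } q_i=\int_0^1z_u\,du=\E[x(v)].
\]
Since at most $k$ goods are allocated, $\sum_i q_i\leq k$. Summing over the buyers proves the claim.
\end{proof}

\section{Regular Distributions}
\label{sec:regular}

We begin with the regular case and abbreviate
\[
	\gamma_{n,k}=\frac{k}{\E_{X\sim\Bin(n,k/n)}[\min\{X,k\}]}.
\]

\begin{theorem}\label{thm:regular-upper}
If $F$ is regular, then $\Rx/\Rs\leq\gamma_{n,k}$.
\end{theorem}

A bound that does not depend on $n$ follows from a closed form for $\gamma_{n,k}$, which we derive in Appendix~\ref{app:poisson}.

\begin{corollary}\label{cor:poisson}
For fixed $k$, the sequence $\gamma_{n,k}$ increases in $n$ and converges to $1/(1-\frac{k^k}{e^kk!})$. This limit therefore bounds $\Rx/\Rs$ for all $n$ and all regular $F$.
\end{corollary}

\subsection{Prerequisites for the Proof of Theorem~\ref{thm:regular-upper}}

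Suppose that each buyer is independently \emph{willing} with probability $q\in[0,1]$, and that a willing buyer takes a good if one is left. Call a buyer \emph{reached} if a good is left when she arrives. Let
\[
	g(q)=\E_{X\sim\Bin(n,q)}[\min\{X,k\}]
\]
be the expected number of sales, and let $h(q)$ be the expected number of buyers reached. Both are polynomials in $q$, and $h(q)\geq k$ because the first $k$ buyers are always reached. A buyer takes a good if and only if she is reached and willing. These two events are independent, so
\begin{equation}\label{eq:gh}
	g(q)=q\,h(q).
\end{equation}
In particular $\gamma_{n,k}=n/h(k/n)$. The following lemma does not require regularity.

\begin{lemma}\label{lem:static}
The function $h$ is non-increasing, and $\Rs=\sup_{q\in[0,1]}R(q)h(q)$.
\end{lemma}

\begin{proof}
Let buyer $i$ be willing if $U_i\leq q$, for independent uniform $U_1,\dots,U_n\in[0,1]$. Raising $q$ enlarges the set of willing buyers, which cannot reduce sales or delay the moment when the goods run out. Hence $g$ is non-decreasing and $h$ is non-increasing.

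A static price $p$ with $\P[v\geq p]=q$ earns $p\,g(q)\leq R(q)h(q)$, by~\eqref{eq:curve} and~\eqref{eq:gh}. Conversely, for $q>0$ the price $P(q)$ is accepted with probability at least $q$, so it earns at least $P(q)g(q)=R(q)h(q)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:regular-upper}}

\begin{proof}
Let $q_1,\dots,q_n$ be feasible for the relaxation, so that their average $\bar q$ is at most $k/n$. By concavity of $\tR=R$ and Lemma~\ref{lem:static},
\[
	\sum_{i=1}^n\tR(q_i)\leq nR(\bar q)\leq\frac{n\Rs}{h(\bar q)}\leq\frac{n\Rs}{h(k/n)}=\gamma_{n,k}\Rs.\qedhere
\]
\end{proof}

\subsection{A Matching Lower Bound}

Both lower bounds use the dynamic prices of \citet{DFK}, which wait for a rare high valuation and mark down for the last $k$ buyers.

\begin{lemma}\label{lem:markdown}
Let $H,L\geq0$ be such that $\P[v\geq H]=\epsilon$ and $\P[v\geq L]=1$. Then
\[
	\Rd\geq(1-\epsilon)^{n-k}\bigl((n-k)\epsilon H+kL\bigr).
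\]
\end{lemma}

\begin{proof}
Offer $H$ to the first $n-k$ buyers and $L$ to the others. For each of the first $n-k$ buyers, all earlier buyers decline with probability at least $(1-\epsilon)^{n-k}$, and she then pays $\epsilon H$ in expectation. With probability $(1-\epsilon)^{n-k}$ all of these buyers decline, and each of the last $k$ then pays~$L$.
\end{proof}

For a revenue curve close to $a+q$, these prices earn about $na+k$, while a static price earns about $(a+q)h(q)$. The next lemma lets us choose $a$ so that the best static price has $q=k/n$.

\begin{lemma}\label{lem:peak}
Let $k<n$ and $q_0\in(0,1)$. Then there is $a>0$ such that $(a+q)h(q)$ attains its maximum over $[0,1]$ at $q=q_0$.
\end{lemma}

\begin{proof}
For $q\in(0,1)$ and $X\sim\Bin(n,q)$, split $g(q)=A(q)+B(q)$ with
\[
	A(q)=\E\bigl[X\,\mathbf{1}[X\leq k]\bigr]\qquad\text{and}\qquad B(q)=k\,\P[X>k].
\]
We first differentiate $g$ by the usual count of pivotal buyers~\citep[cf.][]{Russo}. Expected sales are affine in the probability that any one buyer is willing, with slope equal to the probability that fewer than $k$ of the others are willing. By the chain rule,
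\[
	q\,g'(q)=\sum_{i=1}^n\P[\text{$i$ is willing and }X\leq k]=A(q).
\]
Thus $g'=A/q$ and $h'=(qg'-g)/q^2=-B/q^2$. Since $(a+q)h=ah+g$,
\begin{equation}\label{eq:derivative}
	\frac{d}{dq}\bigl((a+q)h(q)\bigr)=\frac{B(q)}{q^2}\bigl(\rho(q)-a\bigr),
	\qquad\text{where }\rho(q)=\frac{qA(q)}{B(q)}>0.
\end{equation}
Dividing both $qA(q)$ and $B(q)$ by $q^{k+1}(1-q)^{n-k-1}$ gives
\[
	\rho(q)=\frac{\sum_{j=1}^{k}j\binom{n}{j}(1-q)\bigl(\frac{1-q}{q}\bigr)^{k-j}}
	{k\sum_{j=k+1}^{n}\binom{n}{j}\bigl(\frac{q}{1-q}\bigr)^{j-k-1}}.
\]
Each term of the numerator is decreasing in $q$ and each term of the denominator is non-decreasing, so $\rho$ is decreasing. For $a=\rho(q_0)$, the derivative in~\eqref{eq:derivative} is therefore positive on $(0,q_0)$ and negative on $(q_0,1)$.
\end{proof}

\begin{theorem}\label{thm:regular-lower}
For every $\delta>0$ there is a regular distribution with $\Rd/\Rs\geq\gamma_{n,k}-\delta$.
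\end{theorem}

\begin{proof}
If $k=n$, then $\gamma_{n,k}=1$ and a constant positive valuation will do. Otherwise take $a$ from Lemma~\ref{lem:peak} with $q_0=k/n$. For $\epsilon\in(0,1)$ and $U$ uniform on $[0,1]$, let
\[
	v=1+\frac{a}{\max\{U,\epsilon\}}.
\]
Then $P(q)=1+a/\max\{q,\epsilon\}$, so $R(q)=q+a\min\{q/\epsilon,1\}$. This function is concave and at most $a+q$. The distribution is thus regular, and by Lemmas~\ref{lem:static} and~\ref{lem:peak},
\[
	\Rs\leq\Bigl(a+\frac kn\Bigr)h\Bigl(\frac kn\Bigr)=\frac{na+k}{\gamma_{n,k}}.
\]
Lemma~\ref{lem:markdown} with $H=1+a/\epsilon$ and $L=1+a$ gives $\Rd\geq(1-\epsilon)^{n-k}(na+k)$. Hence $\Rd/\Rs\geq(1-\epsilon)^{n-k}\gamma_{n,k}$, and it remains to take $\epsilon$ small.
\end{proof}

\begin{example}[One good and two buyers]
Here $h(q)=2-q$ and $\rho(q)=2(1-q)$, so $a=\rho(1/2)=1$. A static price earns at most $\max_q(1+q)(2-q)=9/4$, and dynamic prices earn at least $3(1-\epsilon)$. The ratio tends to $4/3=\gamma_{2,1}$.
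\end{example}

\begin{remark}
\citet{DFK} leave open whether the function $nq/g(q)=n/h(q)$ is convex. It is. For $k=n$ it is constant. For $k<n$, Lemma~\ref{lem:peak} says that at every $q_0\in(0,1)$ it has the supporting line $q\mapsto n(a+q)/\bigl((a+q_0)h(q_0)\bigr)$, and it is continuous on $[0,1]$.
\end{remark}

\section{General Distributions}
\label{sec:general}

We now drop the assumption of regularity.

\begin{theorem}\label{thm:general-upper}
For every distribution, $\Rx/\Rs\leq 2-k/n$.
\end{theorem}

\subsection{Prerequisites for the Proof of Theorem~\ref{thm:general-upper}}

Lemma~\ref{lem:static} bounds $R$ by $\Rs/h$, but we need a bound on $\tR$. We obtain one by replacing $1/h$ with an affine function. The following inequality is the secant inequality of \citet{DFK}, which is the main technical step of their upper bound.

\begin{lemma}\label{lem:markov}
For all $q\in[0,1]$, $\displaystyle\frac{n}{h(q)}\leq1+\frac{n-k}{k}\,q$.
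\end{lemma}

\begin{proof}
At most $n-k$ buyers are not reached, and all are reached unless $k$ goods are sold. By Markov's inequality, $k$ goods are sold with probability at most $g(q)/k$. Therefore
\[
	n-h(q)\leq(n-k)\,\frac{g(q)}{k}=\frac{n-k}{k}\,q\,h(q),
\]
and we divide by $h(q)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general-upper}}

\begin{proof}
By Lemmas~\ref{lem:static} and~\ref{lem:markov}, for all $q\in[0,1]$,
\[
	R(q)\leq\frac{\Rs}{h(q)}\leq\frac{\Rs}{n}\Bigl(1+\frac{n-k}{k}\,q\Bigr).
\]
The right-hand side is affine in $q$, so it also bounds $\tR(q)$. If $\sum_i q_i\leq k$, then
\[
	\sum_{i=1}^n\tR(q_i)\leq\frac{\Rs}{n}\bigl(n+(n-k)\bigr)=\Bigl(2-\frac kn\Bigr)\Rs.\qedhere
\]
\end{proof}

\subsection{A Matching Lower Bound}

The bound is approached by the two-point distributions of \citet{DFK}, for which the high and the low static price earn nearly the same.

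\begin{theorem}\label{thm:general-lower}
For every $\delta>0$ there is a distribution with $\Rd/\Rs\geq2-k/n-\delta$.
\end{theorem}

\begin{proof}
For $\epsilon\in(0,k/n)$, let $v$ equal $H=k/(n\epsilon)$ with probability $\epsilon$ and $L=1$ otherwise. A static price of at most $1$ earns at most $k$, and a higher one earns at most $n\epsilon H=k$. By Lemma~\ref{lem:markdown},
\[
	\Rd\geq(1-\epsilon)^{n-k}\Bigl((n-k)\frac kn+k\Bigr)\geq(1-\epsilon)^{n-k}\Bigl(2-\frac kn\Bigr)\Rs,
\]
and we again take $\epsilon$ small.
\end{proof}

\appendix

\section{Proof of Corollary~\ref{cor:poisson}}
\label{app:poisson}

\begin{proof}
We use de Moivre's telescoping sum for the mean deviation of a binomial distribution~\citep[see][]{DiaconisZabell}. Let $q=k/n$, $X\sim\Bin(n,q)$, $\pi_j=\P[X=j]$, and $w_j=j(1-q)\pi_j$. Then $w_{j+1}=(n-j)q\pi_j$ for $0\leq j\leq n$, so $(j-k)\pi_j=w_j-w_{j+1}$. Summing over $k\leq j\leq n$ gives $\E[\max\{X-k,0\}]=w_k$. As $\E[X]=k$, it follows that $g(k/n)=k-w_k$, and hence
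\[
	1-\frac{1}{\gamma_{n,k}}=\frac{w_k}{k}
	=\frac{k^k}{k!}\cdot\frac{n!}{(n-k)!}\cdot\frac{(n-k)^{n-k+1}}{n^{n+1}}
	=\frac{k^k}{k!}\prod_{j=n-k+1}^{n}\Bigl(1-\frac1j\Bigr)^{j}.
\]
The last equality holds because $(1-1/j)^j=j\cdot(j-1)^j/j^{j+1}$ and the fractions telescope. The product has $k$ factors, each of which increases to $1/e$ as $n$ grows. This proves the first claim, and the second follows from Theorem~\ref{thm:regular-upper}.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Alaei(2014)]{Alaei}
S.~Alaei. Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers. \emph{SIAM Journal on Computing}, 43(2):930--972, 2014.

\bibitem[Alaei et~al.(2019)]{AHNPY}
S.~Alaei, J.~Hartline, R.~Niazadeh, E.~Pountourakis, and Y.~Yuan. Optimal auctions vs.\ anonymous pricing. \emph{Games and Economic Behavior}, 118:494--510, 2019.

\bibitem[Chawla et~al.(2007)]{CHK}
S.~Chawla, J.~D. Hartline, and R.~Kleinberg. Algorithmic pricing via virtual valuations. In \emph{Proceedings of the 8th ACM Conference on Electronic Commerce}, 2007.

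\bibitem[Chawla et~al.(2010)]{CHMS}
S.~Chawla, J.~D. Hartline, D.~L. Malec, and B.~Sivan. Multi-parameter mechanism design and sequential posted pricing. In \emph{Proceedings of the 42nd ACM Symposium on Theory of Computing}, pages 311--320, 2010.

\bibitem[Diaconis and Zabell(1991)]{DiaconisZabell}
P.~Diaconis and S.~Zabell. Closed form summation for classical distributions: Variations on a theme of de Moivre. \emph{Statistical Science}, 6(3):284--302, 1991.

\bibitem[D\"utting et~al.(2016)]{DFK}
P.~D\"utting, F.~Fischer, and M.~Klimm. Revenue gaps for static and dynamic posted pricing of homogeneous goods. arXiv:1607.07105, 2016. We refer to the revised version.

\bibitem[Elmachtoub and Shi(2023)]{ElmachtoubShi}
A.~N. Elmachtoub and J.~Shi. The power of static pricing for reusable resources. arXiv:2302.11723, 2023. We refer to the revised version.

\bibitem[Gallego and van Ryzin(1994)]{GvR}
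G.~Gallego and G.~van Ryzin. Optimal dynamic pricing of inventories with stochastic demand over finite horizons. \emph{Management Science}, 40(8):999--1020, 1994.

\bibitem[Hajiaghayi et~al.(2007)]{HKS}
M.~T. Hajiaghayi, R.~Kleinberg, and T.~Sandholm. Automated online mechanism design and prophet inequalities. In \emph{Proceedings of the 22nd AAAI Conference on Artificial Intelligence}, 2007.

\bibitem[Hartline(2017)]{Hartline}
J.~D. Hartline. \emph{Mechanism Design and Approximation}. Book draft, 2017.

\bibitem[Hays(1999)]{Hays}
C.~L. Hays. Variable-price Coke machine being tested. \emph{The New York Times}, October 28, 1999.

\bibitem[Jin et~al.(2021)]{JJLZ}
Y.~Jin, S.~Jiang, P.~Lu, and H.~Zhang. Tight revenue gaps among multi-unit mechanisms. arXiv:2102.07454, 2021.

\bibitem[Jin and Li(2026)]{JinLi}
Y.~Jin and Y.~Li. Anonymous pricing in large markets. arXiv:2601.16488, 2026.

\bibitem[Levy and Young(2004)]{LevyYoung}
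D.~Levy and A.~T. Young. ``The real thing'': Nominal price rigidity of the nickel Coke, 1886--1959. \emph{Journal of Money, Credit and Banking}, 36(4):765--799, 2004.

\bibitem[Ma et~al.(2021)]{MSZ}
W.~Ma, D.~Simchi-Levi, and J.~Zhao. Dynamic pricing (and assortment) under a static calendar. \emph{Management Science}, 67(4), 2021. arXiv:1811.01077.

\bibitem[Myerson(1981)]{Myerson}
R.~B. Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 6(1):58--73, 1981.

\bibitem[Russo(1981)]{Russo}
L.~Russo. On the critical percolation probabilities. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete}, 56:229--237, 1981.

\bibitem[Samuel-Cahn(1984)]{SamuelCahn}
E.~Samuel-Cahn. Comparison of threshold stop rules and maximum for independent nonnegative random variables. \emph{Annals of Probability}, 12(4):1213--1216, 1984.

\bibitem[Schlom(2025)]{Schlom}
C.~Schlom. The cost of simple pricing. Working paper, Canadian Economic Theory Conference, 2025.

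\bibitem[Yan(2011)]{Yan}
Q.~Yan. Mechanism design via correlation gap. In \emph{Proceedings of the 22nd ACM-SIAM Symposium on Discrete Algorithms}, 2011.

\end{thebibliography}

\end{document}
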